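\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amssymb}

\title[Hopf type formulas for arbitrary functors]{Hopf type formulas for arbitrary functors and the optimal nilpotency class for algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopf type formulas, \v{C}ech derived functors, lower central series, $K$-functors}
\subjclass{18G50, 18G10, 19D06}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Gm}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathfrak F}
\newcommand{\RR}{\mathfrak R}
\newcommand{\g}{\mathfrak g}
\newcommand{\Gr}{\mathfrak{Gr}}
\newcommand{\dq}{/\!\!/}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}

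\begin{document}

\begin{abstract}
Donadze, Inassaridze and Porter expressed the derived functors of $Z_k(G)=G/\Gm_k(G)$ by Hopf type formulas in terms of a free exact $n$-presentation. We prove such a formula for every group valued functor on a category with finite limits, finite coproducts and enough projectives. Freeness is replaced by vanishing conditions, and exactness is not needed once quotients are replaced by their \v{C}ech complexes. We also find the optimal range in which the $n$-fold \v{C}ech derived functors of a functor agree with its left derived functors. Finally, we determine all pairs $(n,k)$ for which the natural map from $K_{n+1}(\RR)$ to the Hopf type quotient of the elementary group is an isomorphism for every ring $\RR$. The condition is $k>2^{n-1}$ for $n\le4$ and $k>2^{n-2}$ for $n\ge5$.
\end{abstract}

\maketitle

\section*{Introduction and Summary}

Hopf's description of $H_2(F/R)$ as $(R\cap[F,F])/[F,R]$, for $F$ free, was extended to all dimensions by Brown and Ellis \cite{BE}. Donadze, Inassaridze and Porter \cite{DIP} showed by a counterexample that an exactness hypothesis was missing from that statement, and extended the corrected formula to the functors $Z_k(G)=G/\Gm_k(G)$, where $\Gm_k$ is the lower central series.

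Put $\an n=\{1,\ldots,n\}$. For a normal $(n+1)$-ad $(F;R_1,\ldots,R_n)$, that is, a group with $n$ normal subgroups, write $R_A=\bigcap_{i\in A}R_i$, $R_\emptyset=F$ and
$$
D_k(F;R_1,\ldots,R_n)=\prod_{A_1\cup\cdots\cup A_k=\an n}[R_{A_1},[R_{A_2},\ldots,[R_{A_{k-1}},R_{A_k}]\ldots]].
$$

\medskip
\noindent{\bf Theorem DIP (\cite[Theorem 21]{DIP}).} {\em If $(F;R_1,\ldots,R_n)$ is induced by a free exact $n$-presentation of a group $G$, $n\ge1$ and $k\ge2$, then}
\begin{equation}\label{hopf}
L_nZ_k(G)\cong\frac{R_1\cap\cdots\cap R_n\cap\Gm_k(F)}{D_k(F;R_1,\ldots,R_n)}\;.
\end{equation}

Everaert, Gran and Van der Linden \cite{EGV} extended this to the reflector of a semi-abelian monadic category onto a Birkhoff subcategory. For Birkhoff reflectors, the $n$-th $n$-fold \v{C}ech derived functor has recently been identified with the $n$-th cotriple derived functor, by Culot and Everaert \cite{CE} for $n=1$ and by Afsa and Van der Linden \cite{AV} for all $n$. For $Z_k$, the same identification in all degrees $i\le n$ was announced in \cite{ECM}; see \cite{In} for further work on $n$-fold \v{C}ech derived functors.

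The results just stated require a semi-abelian category, a reflector and an exact presentation. Our first aim is to remove all three restrictions. Our functors take values in groups, so we do not recover those cases of \cite{EGV,AV} in which the objects have no underlying group. Our second aim is to decide when the single quotient \eqref{hopf} is an algebraic $K$-group. In \cite[Theorem 25]{DIP} the $K$-groups are reached only through $\varprojlim$ and $\varprojlim^{(1)}$ over all $k$.

\medskip

In Section 1 we attach to $n$ covers $\alpha_i:F\to F_i$ simplicial objects $F\dq A$, $A\subseteq\an n$, called \v{C}ech quotients. For an exact presentation they are equivalent to its vertices.

Section 2 contains the general Hopf type formula (Theorem \ref{main}). Under vanishing conditions on the $F\dq A$ with $A\ne\an n$, it reads
$$
L_{n-1}T(F\dq\an n)\cong\Big(\bigcap_{i=1}^n\Ker T\alpha_i\Big)\Big/D_T
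$$
for an explicit subgroup $D_T$. The conditions hold for every functor when the presentation is projective and exact (Corollary \ref{proj}). Formula \eqref{hopf} is the case $T=\Gm_k$.

In Section 3 we return to groups. We show that the original statement of Brown and Ellis, and its analogue for each $Z_k$, is true without exactness if the quotients in it are read as \v{C}ech quotients (Theorem \ref{groups}). The group $\Z$ in the counterexample of \cite{DIP} turns out to be $H_4(K(\Z,2))$.

In Section 4 we compare the $n$-fold \v{C}ech derived functors of any functor $T$ with its left derived functors. They always agree in degrees $\le n-2$. They agree in degrees $\le n-1$ if $T$ takes covers to surjections, and in degrees $\le n$ if $L_0T=T$. Each range is optimal (Theorem \ref{cech}).

Section 5 studies the lowest homotopy groups of the lower central series of a loop group. In Section 6 this is applied to the natural map $\pi_{n+1}(BG^+)\to L_nZ_k(G)$ for a perfect group $G$. Curtis's connectivity theorem \cite{C65} shows at once that this map is bijective for $k>2^{n-1}$, but that bound is not optimal in general. The map is bijective for all elementary groups $E(\RR)$, respectively for all perfect groups, \emph{if and only if} $k$ is at least the following number (Theorems \ref{rings} and \ref{perfect}):
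$$
\begin{array}{l|ccccccc}
n&1&2&3&4&5&6&\ge7\\ \hline
\text{elementary groups}&2&3&5&9&9&17&2^{n-2}+1\\
\text{perfect groups}&2&3&5&9&17&25&2^{n-2}+1
\end{array}
$$

\section{Derived functors and \v{C}ech quotients}

Let $\mathcal C$ be a category with finite limits and finite coproducts. Fix a class of objects, called \emph{projective}, which is closed under finite coproducts. A morphism is a \emph{cover} if $\Hom(P,-)$ makes it surjective for every projective $P$. We assume that every object is covered by a projective one. Any variety of algebras with its free objects is an example; so monoids, quandles and unital rings are allowed as well as groups.

A morphism of simplicial objects is an \emph{equivalence} if $\Hom(P,-)$ makes it a weak equivalence for every projective $P$. A \emph{resolution} of $X_*$ is an equivalence $P_*\to X_*$ with all $P_m$ projective. Resolutions exist by the usual induction over skeleta \cite[II.4]{Q}. For a functor $T:\mathcal C\to\Gr$ to groups, put
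$$
L_qT(X_*)=\pi_qT(P_*).
$$
Objects of $\mathcal C$ are regarded as constant simplicial objects, and for them these are the usual non-abelian left derived functors.

Multisimplicial sets and groups are identified with their diagonals. We freely use the fact that a levelwise weak equivalence induces a weak equivalence of diagonals. The following standard construction makes the derived functors strictly functorial.

\begin{lemma}\label{model}
Let $\mathcal S$ be a set of projective objects. There are a functor $\TT$ from $\mathcal C$ to simplicial groups and a natural transformation $\varepsilon:\TT\to T$ such that
\begin{enumerate}
\item[(i)] $\varepsilon:\TT(P)\to T(P)$ is a weak equivalence for $P\in\mathcal S$;
\item[(ii)] $\TT$ takes equivalences of simplicial objects to weak equivalences.
\end{enumerate}
\end{lemma}

\begin{proof}
Add the initial object to $\mathcal S$ and regard $\mathcal S$ as a full subcategory. Let $W(X)$ be the diagonal of
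$$
[q]\longmapsto\coprod_{P_0\to\cdots\to P_q\ \mathrm{in}\ \mathcal S}BT(P_0)\times\Hom(P_q,X),
$$
that is, the homotopy colimit of the classifying spaces $BT(P)$ over $\mathcal S/X$. Since $\mathcal S/X$ has an initial object, $W(X)$ is connected and naturally pointed. The natural map $W(X)\to BT(X)$ is a weak equivalence for $X\in\mathcal S$, because $\mathcal S/X$ then has a terminal object. The displayed formula shows that $W$ takes equivalences to weak equivalences.

Let $\TT(X)$ be the Kan loop group of the reduced singular complex of $|W(X)|$, and let $\varepsilon$ be given by $\pi_0\TT(X)=\pi_1W(X)\to T(X)$. Then $B\TT(X)$ is naturally weakly equivalent to $W(X)$, and $B$ commutes with diagonals. Both assertions follow.
\end{proof}

If $\mathcal S$ contains the terms of a resolution $P_*\to X_*$, we get weak equivalences $T(P_*)\leftarrow\TT(P_*)\to\TT(X_*)$. Hence $L_qT(X_*)=\pi_q\TT(X_*)$, independently of the resolution. In each argument below, $\mathcal S$ is chosen to contain the projective objects involved and the terms of resolutions of all the objects and simplicial objects involved.

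We say that $T$ \emph{preserves covers} if it takes covers to surjections or, equivalently, if $L_0T\to T$ is surjective. For any $T$, the image $T^\flat$ of $L_0T\to T$ preserves covers. It agrees with $T$ on projectives, and so has the same derived functors.

\medskip
\noindent{\em Definition.} Let $\alpha_i:F\to F_i$, $i\in\an n$, be covers. For $\mathbf p=(p_1,\ldots,p_n)$ let
$$
\check C_{\mathbf p}\subseteq F^{[p_1]\times\cdots\times[p_n]},\qquad [p]=\{0,\ldots,p\},
$$
be the object of arrays $(x_{a_1\ldots a_n})$ such that, for each $i$, $\alpha_i(x_{a_1\ldots a_n})$ does not depend on $a_i$. This is a finite limit. Deleting and repeating slices in direction $i$ gives faces $d^i_j$ and degeneracies $s^i_j$, which make $\check C$ an $n$-simplicial object. For $A\subseteq\an n$, the \emph{\v{C}ech quotient} $F\dq A$ is the diagonal of the part of $\check C$ in which $p_i=0$ for all $i\notin A$.
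\medskip

Thus $F\dq\emptyset=F$, and $F\dq\{i\}$ is the \v{C}ech complex of $\alpha_i$, which is equivalent to $F_i$.

As in \cite{DIP}, an \emph{$n$-presentation} of an object $G$ is a functor $A\mapsto\FF_A$ on the subsets of $\an n$ with $\FF_{\an n}=G$. It is \emph{projective} if $\FF_A$ is projective for all $A\neq\an n$, and \emph{exact} if $\FF_A\to\lim_{B\supsetneq A}\FF_B$ is a cover for all $A\ne\an n$. We apply the definition to the edges $F=\FF_\emptyset\to\FF_{\{i\}}$ of an exact presentation, which are covers by (i) below. Then $F\dq\an n$ is the $n$-fold \v{C}ech complex $\check C^{(n)}(\FF)_*$ of \cite{DIP}.

\begin{lemma}\label{exact}
Let $\FF$ be an exact $n$-presentation and $A\subseteq\an n$.
\begin{enumerate}
\item[(i)] The face $(\FF_B)_{B\subseteq A}$ is exact.
\item[(ii)] If $\FF_B$ is projective for all $B\subseteq A$, then $U(F\dq A)\to U(\FF_A)$ is a weak equivalence for every functor $U$ from $\mathcal C$ to simplicial sets.
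\item[(iii)] The morphism $F\dq A\to\FF_A$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $l\in\an n$. For $l\notin B$, let $M'_B$ and $M''_B$ be the limits of $\FF_C$ and of $\FF_{C\cup\{l\}}$ over all $C\supsetneq B$ with $l\notin C$. Exactness at $B$ says that
\begin{equation}\label{match}
\FF_B\longrightarrow M'_B\times_{M''_B}\FF_{B\cup\{l\}}
\end{equation}
is a cover. If $B\cup\{l\}\neq\an n$, then $\FF_{B\cup\{l\}}\to M''_B$ is a cover, and hence so is $\FF_B\to M'_B$. This proves (i) for $A=\an n\setminus\{l\}$, and we iterate.

In (ii) we may now assume $A=\an n$. We construct sections $\FF_{B\cup\{l\}}\to\FF_B$, natural in $B$, by descending induction. The sections already chosen give a morphism $\FF_{B\cup\{l\}}\to M''_B\to M'_B$; pair it with the identity and lift through \eqref{match}. These sections give the augmented \v{C}ech complex in direction $l$ an extra degeneracy, compatible with the other directions and preserved by $U$. This reduces (ii) to the exact $(n-1)$-cube $(\FF_B)_{B\ni l}$, and we conclude by induction on $n$.

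For (iii), apply (ii) to $\Hom(P,\FF)$ in the category of sets, where every object is projective.
\end{proof}

\section{A Hopf type formula for an arbitrary functor}

Let $\alpha_i:F\to F_i$, $i\in\an n$, be covers. Put $Q=\check C_{1,\ldots,1}$ and let $v=d^1_1\cdots d^n_1:Q\to F$ be the projection onto the entry $x_{0\ldots0}$. For $T:\mathcal C\to\Gr$ define subgroups of $T(F)$ by
$$
K_T=\bigcap_{i=1}^n\Ker T\alpha_i,\qquad D_T=Tv\Big(\bigcap_{i=1}^n\Ker Td^i_0\Big),
$$
where the second intersection is taken in $T(Q)$.

The dimension shifting in the next proof goes back to \cite{BE,E}. Here it is applied to a cube built from $\check C$ by d\'ecalage. That cube is degreewise split whatever $T$ and the $\alpha_i$ are, which is why no exactness is needed. For $n=1$, kernels of split faces are used similarly in \cite{CE}.

\begin{theorem}\label{main}
Let $n\ge2$ and let $T:\mathcal C\to\Gr$ preserve covers. Suppose that
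\begin{enumerate}
\item[(a)] $L_0T\to T$ is bijective at $F,F_1,\ldots,F_n$;
\item[(b)] $L_rT(F\dq A)=0$ whenever $A\subsetneq\an n$, $r\geq1$ and $r\in\{|A|-1,|A|\}$.
\end{enumerate}
Then $D_T$ is a normal subgroup of $K_T$ and there is a natural isomorphism
$$
L_{n-1}T(F\dq\an n)\cong K_T/D_T.
$$
\end{theorem}

\begin{proof}
The d\'ecalage of a simplicial object $X$ has $X_{m+1}$ in degree $m$, with faces $d_1,d_2,\ldots$ and degeneracies $s_1,s_2,\ldots$. It is contractible onto $X_0$, with augmentation $d_1:X_1\to X_0$. The unused face $d_0$ is a simplicial map to $X$, split in each degree by $s_0$.

Let $Y^A$ be the simplicial group obtained from $\TT(\check C)$ by d\'ecalage in all directions $i\notin A$, followed by the diagonal. Then
$$
\pi_qY^A=L_qT(F\dq A),
$$
and the maps $d^i_0:Y^A\to Y^{A\cup\{i\}}$ form a commutative cube. By (a), we identify $\pi_0Y^\emptyset\to\pi_0Y^{\{i\}}$ with $T\alpha_i$. The projection of $Y^\emptyset_0=\TT(Q)_0$ onto $\pi_0Y^\emptyset=T(F)$ is $Tv\circ\varepsilon$.

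For disjoint $I,A\subseteq\an n$ put
$$
N(I,A)=\bigcap_{i\in I}\Ker\big(d^i_0:Y^A\to Y^{A\cup\{i\}}\big).
$$
Let $j\notin I\cup A$. Since $s^j_0$ commutes with $d^i_0$ for $i\ne j$, there is a short exact sequence of simplicial groups
\begin{equation}\label{ses}
1\to N(I\cup\{j\},A)\to N(I,A)\to N(I,A\cup\{j\})\to1.
\end{equation}
Its homotopy sequence shows, by induction on $|I|$, that $\pi_qN(I,A)=0$ provided that $\pi_{q+|B|}Y^{A\cup B}=0$ for all $B\subseteq I$. Hence (b) gives
\begin{equation}\label{van}
\pi_qN(I,A)=0\quad\text{if}\quad I\cup A\ne\an n,\quad q\ge1,\quad q\in\{|A|-1,|A|\}.
\end{equation}

We draw two consequences for $\pi_0$. First, let $I\cup\{j\}\ne\an n$ and $i\in I$. The kernel of $\pi_0N(I,\{j\})\to\pi_0N(I\setminus\{i\},\{j\})$ is a quotient of $\pi_1N(I\setminus\{i\},\{i,j\})=0$. Therefore
\begin{equation}\label{inj}
\pi_0N(I,\{j\})\to T(F_j)\ \text{ is injective if }I\cup\{j\}\ne\an n.
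\end{equation}
Secondly, for such $I$ and $j$ we have $\pi_1N(I,\{j\})=0$. By \eqref{ses} and \eqref{inj}, $\pi_0N(I\cup\{j\},\emptyset)$ is then the kernel of $\pi_0N(I,\emptyset)\to T(F_j)$. By induction,
\begin{equation}\label{pizero}
\pi_0N(I,\emptyset)=\bigcap_{i\in I}\Ker T\alpha_i\subseteq T(F)\quad\text{if }I\ne\an n.
\end{equation}

Now put $N^j=N(\an j,\an n\setminus\an j)$ and $M^j=N(\an{j-1},\an n\setminus\an j)$. Then $N^0=Y^{\an n}$, and \eqref{ses} gives exact sequences
$$
1\to N^j\to M^j\to N^{j-1}\to1,\qquad 1\le j\le n.
$$
For $j\le n-2$, both $\pi_{n-j}M^j$ and $\pi_{n-j-1}M^j$ vanish by \eqref{van}, so $\pi_{n-j}N^{j-1}\cong\pi_{n-j-1}N^j$. Also $\pi_1M^{n-1}=0$, and $\pi_0M^{n-1}$ embeds in $T(F_n)$ by \eqref{inj}. Thus
$$
\pi_{n-1}N^0\cong\pi_1N^{n-2}\cong\Ker\big(\pi_0N^{n-1}\to T(F_n)\big).
$$
The sequence with $j=n$ and \eqref{pizero} identify $\pi_0N^{n-1}$ with $(\bigcap_{i<n}\Ker T\alpha_i)/D$, where the normal subgroup $D$ is the image of $\pi_0N^n$. The map to $T(F_n)$ is induced by $T\alpha_n$. Hence $\pi_{n-1}N^0\cong K_T/D$.

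It remains to show that $D=D_T$. For this it suffices that $\varepsilon$ maps $N^n_0\subseteq\TT(Q)_0$ onto $\bigcap_i\Ker Td^i_0$. Let $y$ lie in the latter group. As $T$ preserves covers, $y=\varepsilon(x)$ for some $x\in\TT(Q)_0$. The endomorphisms $e_i=s^i_0d^i_0$ of $Q$ are commuting idempotents. Replacing $x$ by $x\,e_i(x)^{-1}$ puts it in $\Ker e_i=\Ker d^i_0$, keeps it in each $\Ker e_j$ which already contained it, and does not change $\varepsilon(x)$. Doing this for $i=1,\ldots,n$ gives the required lift.
\end{proof}

\begin{corollary}\label{proj}
Let $T:\mathcal C\to\Gr$ be any functor and $\FF$ a projective exact $n$-presentation of $G$, $n\ge2$. Then
$$
L_{n-1}T(G)\cong K_T/D_{T^\flat}.
$$
\end{corollary}

\begin{proof}
By Lemma \ref{exact}(iii), $F\dq\an n$ is equivalent to $G$ and every other $F\dq A$ is equivalent to a projective object. So Theorem \ref{main} applies to $T^\flat$. Since $F$ and the $F_i$ are projective, $K_{T^\flat}=K_T$.
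\end{proof}

\section{Normal $(n+1)$-ads of groups}

Now let $\mathcal C=\Gr$, with the free groups as projectives. Let $(F;R_1,\ldots,R_n)$ be any normal $(n+1)$-ad and $F_i=F/R_i$.

\begin{lemma}\label{homotopy}
We have $\pi_0(F\dq A)=F/\prod_{i\in A}R_i$, and $\pi_q(F\dq A)=0$ for $q\ge\max(1,|A|-1)$. Moreover
$$
\pi_1(F\dq\an3)\cong\frac{R_1\cap R_2R_3}{(R_1\cap R_2)(R_1\cap R_3)}\;.
$$
\end{lemma}

\begin{proof}
Let $j\notin A$. Take the \v{C}ech complex in the directions $A\cup\{j\}$ and its d\'ecalage in direction $j$. The kernel of $d^j_0$ consists of the arrays equal to $1$ outside the slice $a_j=0$. It is therefore the \v{C}ech quotient $R_j\dq A$ of $R_j$ by the subgroups $R_j\cap R_i$. We obtain an exact sequence
$$
\cdots\to\pi_q(R_j\dq A)\to\pi_q(F\dq A)\to\pi_q(F\dq(A\cup\{j\}))\to\pi_{q-1}(R_j\dq A)\to\cdots.
$$
The assertions are clear for $|A|\le1$. For two indices they follow from the injectivity of $R_j/(R_i\cap R_j)\to F/R_i$. The remaining ones follow from the sequence by induction.
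\end{proof}

\begin{lemma}\label{denominator}
For $T=\Gm_k$, $k\ge2$, one has $D_T=D_k(F;R_1,\ldots,R_n)$.
\end{lemma}

\begin{proof}
Let $S_i=\Ker d^i_0\subseteq Q$ and $Q_j=e_j(Q)$, where $e_j=s^j_0d^j_0$. The idempotent $e_j$ preserves every $S_i$. So $Q_j\cap S_j=1$, and $S_A=(S_A\cap Q_j)(S_A\cap S_j)$ for $j\notin A$. These are the simplicity conditions of \cite[Proposition 6]{DIP}, whose conclusion is
$$
S_1\cap\cdots\cap S_n\cap\Gm_k(Q)=D_k(Q;S_1,\ldots,S_n).
$$
It remains to see that $v(S_A)=R_A$ for all $A$. Clearly $v(S_i)\subseteq R_i$. Conversely, let $r\in R_A$. The array with entry $r$ where $a_i=0$ for all $i\in A$, and entry $1$ elsewhere, lies in $S_A$ and maps to $r$.
\end{proof}

\begin{theorem}\label{groups}
Let $n,k\ge2$ and let $(F;R_1,\ldots,R_n)$ be a normal $(n+1)$-ad such that
$$
L_1Z_k(F)=0,\qquad L_rZ_k(F\dq A)=0\quad\text{for}\quad r=|A|,\ |A|+1,
$$
for all non-empty proper subsets $A$ of $\an n$. Then
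$$
L_nZ_k(F\dq\an n)\cong\frac{R_1\cap\cdots\cap R_n\cap\Gm_k(F)}{D_k(F;R_1,\ldots,R_n)}\;.
$$
\end{theorem}

\begin{proof}
A resolution of a simplicial group $X_*$ gives an exact sequence
$$
\pi_{r+1}X_*\to L_{r+1}Z_k(X_*)\to L_r\Gm_k(X_*)\to\pi_rX_*.
$$
For a group $H$, it shows that $L_1Z_k(H)$ is the kernel of the surjection $L_0\Gm_k(H)\to\Gm_k(H)$. By Lemma \ref{homotopy}, it also shows that $L_{r+1}Z_k(F\dq A)\cong L_r\Gm_k(F\dq A)$ for every $A\subseteq\an n$ and $r\ge\max(1,|A|-1)$. Thus the hypotheses are exactly (a) and (b) of Theorem \ref{main} for $T=\Gm_k$. That theorem and Lemma \ref{denominator} give the result.
\end{proof}

For exact presentations, Lemma \ref{exact}(iii) reduces this to Theorem DIP and to the variant stated without proof in the Remark following it in \cite{DIP}. For $k=2$ one has $L_rZ_2(X_*)=H_{r+1}(BX_*)$, and the theorem is closely related to the Hurewicz theorem for cubes of spaces \cite{BL} used in \cite{BE}.

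\medskip
\noindent{\em Example.} Let $n=3$ and $k=2$. By Lemma \ref{homotopy}, the proper \v{C}ech quotients are equivalent to the ordinary quotients. So the hypotheses of Theorem \ref{groups} are precisely the uncorrected hypotheses of \cite{BE}. Under them the Hopf type quotient is always $H_4(Y)$, where $Y=B(F\dq\an3)$ is a $2$-type with
$$
\pi_1Y=F/R_1R_2R_3,\qquad\pi_2Y=\frac{R_1\cap R_2R_3}{(R_1\cap R_2)(R_1\cap R_3)}\;;
$$
compare the homotopy colimit studied by Ellis and Mikhailov \cite{EM}. In the counterexample of \cite{DIP}, $F$ is free on $x_1,x_2$ and the $R_i$ are the normal closures of $x_1$, $x_2$ and $x_1x_2^{-1}$. Here $\pi_1Y=1$ and $\pi_2Y=R_1/[F,F]\cong\Z$. The quotient is therefore $H_4(K(\Z,2))\cong\Z$, which is the value found there.

\section{$n$-fold \v{C}ech derived functors}

Let $\FF$ be a projective exact $n$-presentation of an object $G$ of $\mathcal C$. Following \cite{DIP}, put $\mathcal L^{n\text{-fold}}_iT(G)=\pi_iT(F\dq\an n)$. By Lemma \ref{exact}(iii), $\varepsilon:\TT(\check C)\to T(\check C)$ induces homomorphisms
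$$
\rho_i:L_iT(G)\longrightarrow\mathcal L^{n\text{-fold}}_iT(G).
$$
For $n=1$ the comparison below is essentially due to Pirashvili (see \cite[Chapter 2]{HI}). There is an analogous result of Beke \cite{Be} for sheaf cohomology and covers of level $n$.

\begin{theorem}\label{cech}
Let $T:\mathcal C\to\Gr$ be a functor. Put $m=1$ if $L_0T\to T$ is an isomorphism, $m=0$ if it is only surjective, and $m=-1$ otherwise. Then $\rho_i$ is bijective for $i<n+m$ and surjective for $i=n+m$. For each $n\ge2$ and each $m$, there is a functor on $\Gr$ for which $\rho_{n+m}$ is not injective.
\end{theorem}

\begin{proof}
Call a map of spaces \emph{$N$-connected} if, up to weak equivalence, it is obtained by attaching cells of dimension greater than $N$. Put $X_{\mathbf p}=|\TT(\check C_{\mathbf p})|$ and $Y_{\mathbf p}=T(\check C_{\mathbf p})$. As $Y_{\mathbf p}$ is discrete, each $X_{\mathbf p}\to Y_{\mathbf p}$ is $m$-connected. Let $\|X\|$ be the fat realisation, glued from the spaces $\Delta^{p_1}\times\cdots\times\Delta^{p_n}\times X_{\mathbf p}$ along faces only. It is weakly equivalent to the diagonal, so we must show that $\|X\|\to\|Y\|$ is $(n+m)$-connected.

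Let $X^{(j)}\subseteq\|X\|$ be the subcomplex on which $p_j=0$. For $J\ne\emptyset$ and $A=\an n\setminus J$, the intersection $\bigcap_{j\in J}X^{(j)}$ is a realisation of $\TT(F\dq A)$, and similarly for $Y$. By Lemma \ref{exact}(ii), the map between these intersections is equivalent to $\TT(\FF_A)\to T(\FF_A)$. This is a weak equivalence because $\FF_A$ is projective. By the gluing lemma, $\bigcup_jX^{(j)}\to\bigcup_jY^{(j)}$ is a weak equivalence.

The remaining pieces have all $p_j\ge1$. Attach them in order of increasing $d=\sum p_j\ge n$. Each step passes from an $(n+m)$-connected map $V\to V'$ to
$$
V\cup_{S^{d-1}\times X_{\mathbf p}}(D^d\times X_{\mathbf p})\longrightarrow V'\cup_{S^{d-1}\times Y_{\mathbf p}}(D^d\times Y_{\mathbf p}).
$$
Up to homotopy, this map attaches the cells of $(V',V)$ and then the products of a $d$-cell with the cells of $(Y_{\mathbf p},X_{\mathbf p})$. All of these have dimension greater than $n+m$. Passing to the union proves the first assertion.

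For the second, take $G=\Z^{n+2}$. Then $L_{n+1}Z_2(G)=H_{n+2}(G)\cong\Z$. On the other hand, $\mathcal L_i^{n\text{-fold}}Z_k=0$ for $i>n$, by \cite[Propositions 12, 14 and Lemma 19]{DIP}. This settles $m=1$. For $m=0$ and $m=-1$ use the functors $\Gm_2$ and $S$ in the exact sequences
$$
1\to\Gm_2(H)\to H\to Z_2(H)\to1,\qquad 0\to S(H)\to\Z[H\times H]\overset{\partial}{\to}\Z[H]\to Z_2(H)\to0,
$$
where $\partial(g,h)=[g]+[h]-[gh]$. The middle terms have no higher homotopy when evaluated on an aspherical simplicial group. Hence $\rho_n$ for $\Gm_2$ and $\rho_{n-1}$ for $S$ are both isomorphic to $\rho_{n+1}$ for $Z_2$.
\end{proof}

\noindent{\em Remark.} In particular, $\mathcal L_i^{n\text{-fold}}Z_k\cong L_iZ_k$ for all $i\le n$. This is the computation asked for at the end of \cite[Section 5]{DIP} and announced in \cite{ECM}.

\section{The lower central series of a loop group}

Let $X$ be a pointed $c$-connected space, $c\ge1$, and let $\Phi$ be the Kan loop group of its reduced singular complex. This is a free simplicial group with $\pi_i\Phi=\pi_{i+1}X$ and $\pi_i\Phi^{ab}=H_{i+1}X$. Write
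$$
\Gm_r=\Gm_r(\Phi),\qquad\g_r=\Gm_r/\Gm_{r+1}=\Lie^r(\Phi^{ab}),\qquad b(r)=c+\lceil\log_2r\rceil,
$$
where $\Lie^r$ is the part of weight $r$ of the free Lie ring. We use four known facts.

\begin{enumerate}
\item[(A)] (Curtis \cite{C65}.) $\pi_i\Gm_r=\pi_i\g_r=0$ for $i<b(r)$. Consequently $\pi_{b(r)}\Gm_r\to\pi_{b(r)}\g_r$ is surjective, and it is bijective if $r$ is a power of $2$.

\item[(B)] (See \cite[Section 3]{IRS} and \cite{BP}.) Let $M$ be a degreewise free simplicial abelian group with no homotopy below degree $b\ge1$. Then $\Lambda^jM$ has none below degree $b+j-1$. The group $\pi_{b+1}\Lambda^2M$ is naturally Whitehead's quadratic functor of $\pi_1M$ if $b=1$, and $\pi_bM\otimes\Z/2$ if $b\ge2$. In both cases it is generated by the images of the cyclic group $\pi_{b+1}\Lambda^2K(\Z,b)$ under the homomorphisms $K(\Z,b)\to M$.

\item[(C)] (See \cite[Section 2]{IRS}.) For $r\ge2$, the part of weight $r$ of the Chevalley--Eilenberg complex is an exact sequence $0\to C_r\to\cdots\to C_2\to\g_r\to0$. Here $C_j$ is the sum of the products $\bigotimes_s\Lambda^{j_s}\g_s$ with $\sum j_s=j$ and $\sum sj_s=r$, and $C_2\to\g_r$ is the bracket up to sign.

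\item[(D)] If $r$ is not a power of $2$, the groups $\pi_i\Lie^rK(\Z,c)$ are finite of odd order.
\end{enumerate}

To obtain (D), recall that the homotopy of the free restricted Lie algebra on $K(\Z/2,c)$ is given by the lambda algebra, and is concentrated in weights which are powers of $2$ (\cite{six}, \cite[Sections 7--8]{C71}). Over $\Z/2$, the quotient $\Lie^r_{res}/\Lie^r$ is zero for odd $r$, and squaring identifies it with $\Lie^{r/2}_{res}$ for even $r$. So the same vanishing holds for $\Lie^rK(\Z,c)\otimes\Z/2$, and (D) follows by finite generation.

We also need two operations. The Samelson product maps $\pi_i\Gm_s\times\pi_j\Gm_t$ to $\pi_{i+j}\Gm_{s+t}$. It induces the bracket on $\pi_*\g_*$ and, up to sign, the Whitehead product on $\pi_*X$.

The second operation is composition with the Hopf map. We write $\eta$ for the Hopf map and its suspensions, and $\eta^a$ for an $a$-fold composite of these. Let $FS^q\simeq\Omega S^{q+1}$, $q\ge1$, be Milnor's free simplicial group. Its abelianisation is $K(\Z,q)$, so with (A) we get
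$$
\pi_{q+2}S^{q+1}\cong\pi_{q+1}\Gm_2(FS^q)\cong\pi_{q+1}\Lambda^2K(\Z,q).
$$
An element $y\in\pi_q\Gm_t$ is represented by a homomorphism $FS^q\to\Gm_t$, which takes $\Gm_2(FS^q)$ into $\Gm_{2t}$. Let
$$
y*\eta\in\pi_{q+1}\Gm_{2t}
$$
be the image of $\eta$, and let $y*\eta^a$ denote the $a$-fold iterate. This operation is natural in $X$, and in $\pi_*X$ it becomes $y\circ\eta$. By (A) and (B), the images of the elements $y*\eta$, $y\in\pi_{b(t)}\Gm_t$, generate the image of $\pi_{b(t)+1}\Lambda^2\g_t$ in $\pi_{b(t)+1}\g_{2t}$.

The next lemma refines the argument by which Ivanov, Romanovskii and Semenov \cite{IRS} prove the connectivity of Lie powers.

\begin{lemma}\label{bottom}
For $r\ge2$ the bracket
$$
C_2=\Lambda^2\g_{r/2}\oplus\bigoplus_{s<t,\ s+t=r}\g_s\otimes\g_t\longrightarrow\g_r
$$
is surjective on $\pi_{b(r)}$, the first summand being absent for odd $r$. If $r$ is a power of $2$, then $\Lambda^2\g_{r/2}\to\g_r$ is bijective on $\pi_{b(r)}$.
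\end{lemma}

\begin{proof}
Put $b=b(r)$. Consider a summand of $C_j$ in which the largest weight occurring is $t$. By (A), (B) and the K\"unneth theorem, it has no homotopy below degree $b(t)+j-1$. As $r\le jt$,
$$
b(t)+j-1\ge b-\lceil\log_2j\rceil+j-1\ge b.
$$
The kernel $Z$ of $C_2\to\g_r$ is resolved by $C_3,C_4,\ldots$. Hence $\pi_{b-1}Z=0$, and $\pi_bZ$ is a quotient of $\pi_bC_3$. The first assertion follows.

Let $r=2^a$. In $C_3$ we have $t\ge r/3>2^{a-2}$, so $b(t)+2>b$. Thus $\pi_bZ=0$ and $\pi_bC_2\cong\pi_b\g_r$. In a summand $\g_s\otimes\g_t$ of $C_2$ we have $t>2^{a-1}$, so $b(s)+b(t)>b$ and its $\pi_b$ vanishes.
\end{proof}

Let $J_n(k)$ be the image of $\pi_n\Gm_k$ in $\pi_{n+1}X$. For $n\ge2$, let $U_n\subseteq\pi_{n+1}X$ be generated by the elements $x\circ\eta^{n-1}$ with $x\in\pi_2X$. For $n\ge3$, let $V_n\subseteq\pi_{n+1}X$ be generated by the elements $[x,z]\circ\eta^{n-3}$ with $x\in\pi_2X$ and $z\in\pi_3X$. Put $V_2=0$.

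\begin{proposition}\label{upper}
Let $X$ be simply connected and $n\ge2$. Then
$$
J_n(k)\subseteq U_n\ \text{ for }k>3\cdot2^{n-3},\qquad J_n(k)\subseteq U_n+V_n\ \text{ for }k>2^{n-2}.
$$
\end{proposition}

\begin{proof}
We take $c=1$ and use induction on $n$. The group $\pi_2\Gm_2\cong\pi_2\Lambda^2\g_1$ is generated by the elements $x*\eta$. So $J_2(2)=U_2$, which settles $n=2$.

Let $n\ge3$ and $k>2^{n-2}$. By (A), $\pi_n\Gm_r=0$ for $r>2^{n-1}$. Hence $\pi_n\Gm_k$ is generated by the images of any elements of the groups $\pi_n\Gm_r$, $k\le r\le2^{n-1}$, which project to generators of the groups $\pi_n\g_r$. For these $r$ we have $b(r)=n$, and Lemma \ref{bottom} applies.

For even $r$ we have $b(r/2)=n-1$, and the summand $\Lambda^2\g_{r/2}$ is accounted for by the elements $y*\eta$ with $y\in\pi_{n-1}\Gm_{r/2}$. In a summand $\g_s\otimes\g_t$ we have $b(t)\ge n-1$. Its $\pi_n$ therefore vanishes unless $s=1$ and $t\le2^{n-2}$, which forces $t=2^{n-2}$ and $r=k=2^{n-2}+1$. In that case its $\pi_n$ is $\pi_1\g_1\otimes\pi_{n-1}\g_t$, and by (A) it is accounted for by Samelson products. Thus
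\begin{equation}\label{rec}
J_n(k)\subseteq J_{n-1}(\lceil k/2\rceil)\circ\eta+[\pi_2X,J_{n-1}(2^{n-2})],
\end{equation}
and the last term is needed only for $k=2^{n-2}+1$.

Composition with $\eta$ is additive on $\pi_nX$, since $n\ge3$. It takes $U_{n-1}$ onto $U_n$ and $V_{n-1}$ into $V_n$. If $k>3\cdot2^{n-3}$, then the last term of \eqref{rec} is absent and $\lceil k/2\rceil>3\cdot2^{n-4}$. This gives the first inclusion.

In general $\lceil k/2\rceil>2^{n-3}$, so the first term of \eqref{rec} lies in $U_n+V_n$. By induction $J_{n-1}(2^{n-2})\subseteq U_{n-1}\subseteq\pi_3X\circ\eta^{n-3}$. The map $\eta^{n-3}:S^n\to S^3$ is a suspension, so $[x,z\circ\eta^{n-3}]=\pm[x,z]\circ\eta^{n-3}$ by \cite[X.8]{Wh}. Hence the last term lies in $V_n$.
\end{proof}

\begin{proposition}\label{lower}
Let $X=K(\Z,c+1)$ and let $\iota$ generate $\pi_c\Phi$. If $a\ge2$ and $2^{a-1}<k\le2^a$, then $\iota*\eta^a$ has non-zero image in $\pi_{c+a}\Gm_k$.
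\end{proposition}

\begin{proof}
Apply (A), (B) and the second part of Lemma \ref{bottom} to $r=2,4,\ldots,2^a$ in turn. They show that $\pi_{c+a}\Gm_{2^a}\cong\Z/2$, generated by $\iota*\eta^a$. The kernel of $\pi_{c+a}\Gm_{r+1}\to\pi_{c+a}\Gm_r$ is a quotient of $\pi_{c+a+1}\g_r$. So it suffices to prove that $\pi_{c+a+1}\g_r$ has odd order for $2^{a-1}<r<2^a$.

Write $K$ for the simplicial abelian group $K(\Z,c)$. We have $\pi_c\Phi^{ab}=\Z$ and $\pi_{c+1}\Phi^{ab}=H_{c+2}X=0$. A degreewise free simplicial abelian group is determined up to homotopy equivalence by its homotopy groups. Hence $\Phi^{ab}\simeq K\otimes(\Z\oplus E)$, where $\Z$ is constant and $E$ is degreewise free with $E_0=E_1=0$. So $\g_r$ is equivalent to the diagonal of the bisimplicial group
$$
\Lie^r\big(K_q\otimes(\Z\oplus E_p)\big)=\Lie^r(K_q)\oplus W_{pq},
$$
where $W_{pq}$ is the kernel of the projection onto the first summand. We have $W_{p*}=0$ for $p\le1$. By (A), applied to a wedge of $(c+1)$-spheres, $\pi_qW_{p*}=0$ for $q<c+a$ and all $p$. The diagonal of $W$ therefore has no homotopy in degrees $\le c+a+1$. Thus $\pi_{c+a+1}\g_r\cong\pi_{c+a+1}\Lie^rK$, which has odd order by (D).
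\end{proof}

\section{Hopf type formulas in algebraic $K$-theory}

Let $G$ be a perfect group, and apply Section 5 to the simply connected space $X=BG^+$. The loop group $P_*$ of $BG$ is a free resolution of $G$. Since $BG\to X$ is a homology equivalence, $P_*^{ab}\to\Phi^{ab}$ is a homotopy equivalence, and so are the maps it induces on Lie powers. By induction on $k$, $Z_k(P_*)\to Z_k(\Phi)$ is a weak equivalence. We obtain a natural exact sequence
\begin{equation}\label{theta}
0\to J_n(k)\to\pi_{n+1}(BG^+)\overset{\theta}{\longrightarrow}L_nZ_k(G)\to\pi_{n-1}\Gm_k\to\pi_n(BG^+).
\end{equation}
This comparison also underlies the description of $K$-theory by the derived functors of $\varprojlim Z_k$, due to Keune and used in \cite[Section 6]{DIP}. By (A),
\begin{equation}\label{curtis}
\theta\text{ is surjective for }k>2^{n-2}\text{ and bijective for }k>2^{n-1}.
\end{equation}
For $n=1$ this is the known fact that the nilpotent multipliers of a perfect group all equal its Schur multiplier (cf.\ \cite{BuE}).

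For a ring $\RR$ with unit, the elementary group $E(\RR)$ is perfect. The space $BE(\RR)^+$ is an infinite loop space, with $\pi_{n+1}=K_{n+1}(\RR)$ for $n\ge1$ \cite[Chapter IV]{We}.

\begin{theorem}\label{rings}
Let $n\ge1$ and $k\ge2$. For a ring $\RR$, let $(F;R_1,\ldots,R_n)$ be induced by a free exact $n$-presentation of $E(\RR)$. The natural homomorphism
$$
\theta:K_{n+1}(\RR)\longrightarrow L_nZ_k(E(\RR))\cong\frac{R_1\cap\cdots\cap R_n\cap\Gm_k(F)}{D_k(F;R_1,\ldots,R_n)}
$$
is an isomorphism for every ring $\RR$ if and only if $k>\lambda(n)$, where
$$
\lambda(n)=\begin{cases}2^{n-1},&n\le4,\\ 2^{n-2},&n\ge5.\end{cases}
$$
If $k\le\lambda(n)$, it fails to be an isomorphism for some Laurent polynomial ring over $\Z$.
\end{theorem}

\begin{proof}
Suppose $k>\lambda(n)$. For $n\le4$, use \eqref{curtis}. For $n\ge5$, $\theta$ is surjective by \eqref{curtis}, and its kernel lies in $U_n+V_n$ by Proposition \ref{upper}. In an infinite loop space Whitehead products vanish, so $V_n=0$. Also $x\circ\eta^a$ depends only on $x$ and the stable class of $\eta^a$, which is zero for $a\ge4$ \cite{To}. So $U_n=0$.

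For the converse put $\RR_d=\Z[t_1^{\pm1},\ldots,t_d^{\pm1}]$, $d\ge2$. By the fundamental theorem \cite[V.8]{We}, the $d$-fold suspension $\Sigma^d\mathbf K(\Z)$ of the $K$-theory spectrum of $\Z$ is a retract of $\mathbf K(\RR_d)$. Let $x_d\in K_d(\RR_d)=\pi_{d-1}\Phi$ correspond to $1\in K_0(\Z)$. It has two properties.
\begin{enumerate}
\item[(1)] $x_d\circ\eta^a\ne0$ for $a\le3$. Indeed, $\eta^3\neq0$ in the stable stem $\pi_3^s$ \cite{To}, and the unit map $\pi_3^s\to K_3(\Z)$ is injective \cite{Q2}.
\item[(2)] Some map $BE(\RR_d)^+\to K(\Z,d)$ takes $x_d$ to a generator. Indeed, compose the retraction with the projection to the lowest Postnikov section.
\end{enumerate}

Let $2\le k\le\lambda(n)$. If $k\le8$, put $a=\min(3,n-1)$ and $d=n+1-a\ge2$. Then $k\le2^a$ and $x_d*\eta^a\in\pi_n\Gm_{2^a}$. By (1), $J_n(k)\ne0$, so $\theta$ is not injective for $\RR_d$.

If $k>8$, choose $a$ with $2^{a-1}<k\le2^a$. Then $4\le a\le n-2$; put $d=n-a\ge2$. By (2), naturality and Proposition \ref{lower}, the image of $x_d*\eta^a$ in $\pi_{n-1}\Gm_k$ is non-zero. Its image in $K_n(\RR_d)$ is $x_d\circ\eta^a=0$. By \eqref{theta}, $\theta$ is not surjective for $\RR_d$.
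\end{proof}

In particular, the tower $\{L_nZ_k(E(\RR))\}_k$ is constant for $k>\lambda(n)$. Thus, once $GL(\RR)$ is replaced by $E(\RR)$, the $\varprojlim^{(1)}$ term of \cite[Theorem 25]{DIP} vanishes and the limit is attained at a finite stage. For example, every free exact $2$-presentation of $E(\RR)$ gives
$$
K_3(\RR)\cong\frac{R_1\cap R_2\cap\Gm_3(F)}{D_3(F;R_1,R_2)}\;.
$$

For general perfect groups the answer differs in exactly two dimensions.

\begin{theorem}\label{perfect}
Let $n\ge1$ and $k\ge2$. The map $\theta:\pi_{n+1}(BG^+)\to L_nZ_k(G)$ is an isomorphism for every perfect group $G$ if and only if $k>\mu(n)$, where
$$
\mu(n)=\begin{cases}2^{n-1},&n\le5,\\ 24,&n=6,\\ 2^{n-2},&n\ge7.\end{cases}
$$
\end{theorem}

\begin{proof}
By \cite[Chapter V]{To}, $\eta^3=2\nu'\ne0$ in $\pi_6S^3$. Hence $\eta^4=\nu'\circ2\eta=0$ in $\pi_7S^3$, and by suspension $\eta^4=0$ in $\pi_8S^4$. It follows that $U_n=0$ for $n\ge6$ and $V_n=0$ for $n\ge7$. Sufficiency now follows from \eqref{curtis} and Proposition \ref{upper}, since $24=3\cdot2^{6-3}$.

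Necessity follows from Theorem \ref{rings} unless $n=5$ or $6$. For these cases we use the theorem of Kan and Thurston \cite{KT}, by which every simply connected space is weakly equivalent to $BG^+$ for some perfect group $G$.

For $n=5$, take $X=S^2$ with fundamental class $x$. The element $x*\eta^4\in\pi_5\Gm_{16}$ maps to $\eta\circ\eta^3\in\pi_6S^2$. This is non-zero, since the Hopf map induces $\pi_6S^3\cong\pi_6S^2$. So $J_5(k)\ne0$ for $k\le16$.

For $n=6$, take $X=S^2\vee S^2$ with fundamental classes $x$ and $y$. The Whitehead product $[x,[x,y]]$ lifts to a Samelson product $w\in\pi_3\Gm_3$. The element $w*\eta^3\in\pi_6\Gm_{24}$ maps to $[x,[x,y]]\circ\eta^3$. By Hilton's theorem \cite[Chapter XI]{Wh}, composition with $[x,[x,y]]$ embeds $\pi_7S^4$ in $\pi_7X$, and $\eta^3\ne0$ in $\pi_7S^4$. So $J_6(k)\ne0$ for $k\le24$.
\end{proof}

\end{document}
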